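\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ov}{\mathbf{0}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Nested Convex Bodies are Easily Chaseable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An online player in $\R^d$ is shown convex bodies
$F_1\supset\dots\supset F_n$ one at a time, must step into each as it appears,
and pays the length of its path. Bansal, B\"ohm, Eli\'a\v{s}, Koumoutsos and
Umboh (SODA 2018) proved that the player can be $O(6^d(d!)^2)$-competitive. The
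shortest later proofs use the Steiner point. Each of them needs a
guess-and-double reduction, the divergence theorem for a nonsmooth function, or
both.

We give a proof that needs neither, is about a dozen lines long, and yields
competitive ratio $d$. The algorithm is Sellke's functional Steiner point,
written as a single average over the unit sphere. Its cost telescopes. Its
feasibility follows from one inequality between a direction and its mirror
image, adapted from a reflection argument of Argue, Gupta, Guruganesh and Tang.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Convex body chasing} is an online problem posed by Friedman and
Linial~\cite{FL93}. A player starts at $v_0\in\R^d$ and answers each request, a
convex set $F_i$, with a point $v_i\in F_i$ chosen before the next request is
known. The player is \emph{$c$-competitive} if the Euclidean length of its path
never exceeds $c$ times that of the shortest path visiting the same sets in
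order. Friedman and Linial showed that $c=\Omega(\sqrt d)$ is necessary, and
asked whether $c$ can be bounded in terms of $d$ alone.

\paragraph{Nested Convex Body Chasing.}
When each request lies inside the previous one, the offline player simply walks
to the nearest point of the last set. The online problem remains delicate.
Bansal et al.~\cite{BBE18} showed that moving to the centroid is not competitive
even in the plane. Their main theorem is that a recursion on hyperplane sections
achieves the ratio $O(6^d(d!)^2)$. The purpose of this note is to give a short
proof of the existence of an algorithm with such a ratio.

\subsection{Connections and Related Work}

\paragraph{Better Ratios.}
For nested requests, the ratio was improved to $O(d\log d)$ by Argue et
al.~\cite{ABC19}, to $O(\sqrt{d\log d})$ by Bubeck et al.~\cite{BKL20}, and
recently to the optimal $O(\sqrt d)$ by Chen, Liang and Wang~\cite{CLW26}. These
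algorithms are recursive or work on several scales. The greedy algorithm is easy
to state, but its $O(d^{(d+1)/2})$ bound~\cite{ABC19} rests on a theorem of
Manselli and Pucci~\cite{MP91} about lengths of curves. For general requests, the
first finite bound is due to Bubeck, Lee, Li and Sellke~\cite{BLLS19}. The right
order there is $\Theta(d)$: see~\cite{AGGT20,Sel20} for the upper bound and
Christianson~\cite{Chr26} for the lower bound.

\paragraph{Proofs Using the Steiner Point.}
The simplest earlier proofs that we know of are the following three. Each gives
the ratio $O(d)$.
\begin{itemize}
\item Bubeck et al.~\cite{BKL20} move to the Steiner point of $F_i$. They use
two formulas for this point, one to prove feasibility and one to bound the cost.
The formulas are matched by differentiating the support function almost
everywhere and applying the divergence theorem. This handles bounded instances,
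and a guess-and-double reduction handles the rest.

\item Sellke~\cite{Sel20} avoids the reduction with the \emph{functional Steiner
point} of the work function, which is $d$-competitive. He too uses two formulas.
They are matched by differentiating the concave conjugate of the work function
almost everywhere and applying the divergence theorem.

\item Argue, Gupta, Guruganesh and Tang~\cite{AGGT20} move to the Steiner point
of a level set of the work function. They show that the level set is convex, and
that its part outside any halfspace containing the request reflects into the
level set. From this they deduce feasibility in two ways, the second of which
pairs each direction with its mirror image. The level is chosen by guessing and
doubling, and the cost of each phase is bounded using~\cite{BKL20}.
\end{itemize}

\subsection{Our Results}

We prove the theorem of~\cite{BBE18} in the following stronger form.

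\begin{theorem}\label{thm:alg}
For every $d\ge1$, nested convex body chasing in $\R^d$ has a deterministic
$d$-competitive algorithm. In particular, it has an
$O(6^d(d!)^2)$-competitive algorithm.
\end{theorem}

The contribution is the proof, which is in Section~\ref{sec:alg}. The ratio $d$,
the algorithm and the telescoping of its cost are Sellke's~\cite{Sel20}, building
on~\cite{BKL20}. Pairing mirror-image directions is an idea
of~\cite[Section~2]{AGGT20}. Our observation is that the pairing can be applied
directly to the infimum that defines the algorithm. No point of a body has to be
reflected, because the required inequality already holds for each term of the
infimum.

As a result, one formula serves for both feasibility and cost. The second
formula disappears, along with the derivatives, convex duality and divergence
theorem behind it. So do the level sets, the bounded instances and the doubling.
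The proof uses only the symmetry of the sphere and the description of a closed
convex set by halfspaces. Section~\ref{sec:general}, which is not needed for
Theorem~\ref{thm:alg}, shows that the same lines also handle requests that are
not nested.

\section{Preliminaries}\label{sec:prelim}

We write $\norm{\cdot}$ for the Euclidean norm. A \emph{convex body} is a
nonempty closed convex subset of $\R^d$; it may be unbounded or have empty
interior. Every convex body is the intersection of the closed halfspaces that
contain it. After a translation, the starting point $v_0$ is the origin $\ov$.

\begin{definition}[Nested Convex Body Chasing]
An instance is a sequence of convex bodies $F_1\supset\dots\supset F_n$. An
online algorithm picks $v_i\in F_i$ as a function of $F_1,\dots,F_i$, and its
cost is $\sum_{i=1}^n\norm{v_i-v_{i-1}}$. The optimal offline cost is
$\OPT=\min_{y\in F_n}\norm{y}$.
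\end{definition}

Throughout, $\E$ denotes the average over a uniformly random unit vector
$\theta\in\R^d$. The distribution of $\theta$ is invariant under orthogonal
maps, which gives the following standard fact.

\begin{prop}[Moments of the sphere]\label{prop:sphere}
$\E[\theta]=\ov$, and $\E[\ip{a}{\theta}^2]=1/d$ for every unit vector $a$.
\end{prop}

\begin{proof}
The vectors $\theta$ and $-\theta$ have the same distribution. The value
$\E[\ip{a}{\theta}^2]$ does not depend on $a$, and its sum over an orthonormal
basis is $\E\norm{\theta}^2=1$.
\end{proof}

\section{Algorithm}\label{sec:alg}

\paragraph{Algorithm.}
On request $F_i$, move to
\begin{equation}\label{eq:alg}
  v_i=d\cdot\E\bigl[p_i(\theta)\,\theta\bigr],
  \qquad\text{where}\qquad
  p_i(\theta)=\inf_{y\in F_i}\bigl(\norm{y}+\ip{\theta}{y}\bigr).
\end{equation}
The average exists: $0\le p_i\le2\norm{y}$ for any $y\in F_i$, and an infimum of
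continuous functions is upper semicontinuous, hence measurable. We put $p_0=0$,
so that the formula for $v_i$ also gives $v_0=\ov$.

To understand the formula, note that if $F_i=\{y\}$, then $p_i$ is an affine
function with slope $y$, and the average recovers this slope. In general, $p_i$
is the lower envelope of affine functions whose slopes lie in $F_i$, and we will
see that the average stays in $F_i$.

\paragraph{Analysis.}
Theorem~\ref{thm:alg} follows from the next two claims.

\begin{claim}[Feasibility]\label{clm:feas}
$v_i\in F_i$ for every $i\ge1$.
\end{claim}

\begin{proof}
Suppose that $\norm{a}=1$ and that $\ip{a}{y}\le b$ for all $y\in F_i$. It
suffices to show that $\ip{a}{v_i}\le b$. Write $s=\ip{a}{\theta}$, and let
$\theta'=\theta-2sa$ be the mirror image of $\theta$ in $a^\perp$.

If $s\ge0$, every $y\in F_i$ satisfies $\ip{\theta}{y}\le\ip{\theta'}{y}+2sb$.
Adding $\norm{y}$ and taking infima gives $p_i(\theta)\le p_i(\theta')+2sb$, so
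\begin{equation}\label{eq:mirror}
  s\,p_i(\theta)-s\,p_i(\theta')\le 2bs^2 .
\end{equation}
Exchanging $\theta$ and $\theta'$ negates $s$ and leaves both sides
of~\eqref{eq:mirror} unchanged, so~\eqref{eq:mirror} holds for every $\theta$.
The exchange also preserves the uniform distribution, so
$\E[-s\,p_i(\theta')]=\E[s\,p_i(\theta)]$. Averaging~\eqref{eq:mirror} and using
Proposition~\ref{prop:sphere}, we get
\[
  \ip{a}{v_i}=d\cdot\E[s\,p_i(\theta)]\le db\cdot\E[s^2]=b. \qedhere
\]
\end{proof}

\begin{claim}[Cost]\label{clm:cost}
$\sum_{i=1}^n\norm{v_i-v_{i-1}}\le d\cdot\OPT$.
\end{claim}

\begin{proof}
The bodies are nested, so $0=p_0\le p_1\le\dots\le p_n$. Let $y$ be the point of
$F_n$ nearest to the origin. Since $\norm{\theta}=1$ and $\E[\theta]=\ov$,
\[
  \sum_{i=1}^n\norm{v_i-v_{i-1}}
  \le d\sum_{i=1}^n\E[p_i-p_{i-1}]
  = d\cdot\E[p_n]
  \le d\cdot\E\bigl[\norm{y}+\ip{\theta}{y}\bigr]
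  = d\cdot\OPT. \qedhere
\]
\end{proof}

\section{Bodies That Are Not Nested}\label{sec:general}

The proof of Claim~\ref{clm:feas} used nothing about the term $\norm{y}$ except
that it does not depend on $\theta$. Replacing it with the length of a path
ending at $y$ answers the original question of Friedman and Linial, with the
ratio obtained by Sellke.

\begin{theorem}[Euclidean case of~\cite{Sel20}]\label{thm:general}
Chasing arbitrary convex bodies in $\R^d$ has a deterministic $d$-competitive
algorithm.
\end{theorem}

\begin{proof}
Call $P=(y_0,\dots,y_i)$ an \emph{$i$-path} if $y_0=\ov$ and $y_j\in F_j$ for
$1\le j\le i$. Its length is $L(P)=\sum_{j=1}^i\norm{y_j-y_{j-1}}$, and $\OPT$
is now the infimum of the lengths of $n$-paths. Move to
$v_i=d\cdot\E[p_i(\theta)\,\theta]$, where
\[
  p_i(\theta)=\inf_{i\text{-paths }P}\bigl(L(P)+\ip{\theta}{y_i}\bigr).
\]
Since $\norm{y_i-y_{i-1}}+\ip{\theta}{y_i}\ge\ip{\theta}{y_{i-1}}$, deleting the
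last point of a path does not increase the bracketed quantity. Hence
$0=p_0\le p_1\le\dots\le p_n$. Each $p_i$ is upper semicontinuous, and
$p_i\le2L(P)$ for any $i$-path $P$, so $v_i$ is well defined.

Every $i$-path ends in $F_i$. The proof of Claim~\ref{clm:feas}, with $y_i$ in
place of $y$ and $L(P)$ in place of $\norm{y}$, therefore shows that
$v_i\in F_i$. The cost telescopes as in Claim~\ref{clm:cost}: for every $n$-path
$P$, it is at most
$d\cdot\E[p_n]\le d\cdot\E[L(P)+\ip{\theta}{y_n}]=d\cdot L(P)$.
\end{proof}

Our argument uses Euclidean reflections, so it concerns the Euclidean norm, as
does the main theorem of~\cite{BBE18}. It does not recover the ratio $d$
that~\cite{Sel20} proves for every norm.

\end{document}
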